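\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Periodic Sharp Waves]{A Short Construction of Periodic Sharp Waves for Porous Media Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lou's theorem on the existence of a traveling sharp wave for a one dimensional porous media equation with a spatially periodic reaction. The proof rests on one estimate: the pressure is semiconvex, uniformly in time. Consequently the speed of a free boundary decays at most exponentially, and a positive average speed forces a positive instantaneous speed. Darcy's law and the $C^1$ regularity of the free boundary are derived from the same estimate.
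\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the porous media equation (PME)
\begin{equation}\label{eq}
u_t=(u^m)_{xx}+F(x,u),\qquad F(x,u):=f(x,u)[\kappa(x)-u],\qquad x\in\R,
\end{equation}
where $m>1$ and
\begin{equation*}\label{F1}
\left\{
\begin{array}{l}
f\in C^2(\R^2),\ \kappa\in C^2(\R) \mbox{ have period $1$ in } x,\quad f(\cdot,0)=0,\\
\mbox{and for some }\theta>0:\quad \kappa>\theta \mbox{ on }\R,\quad f>0 \mbox{ on } \R\times(\theta,\infty).
\end{array}
\right.\tag{F1}
\end{equation*}
Monostable, bistable, combustion and multistable reactions are all allowed. For $m=1$ there is a well developed theory of periodic, or pulsating, traveling waves (cf. \cite{BH,DGM}). For $m>1$ a wave may vanish to the right of a free boundary, and it is then called a {\it sharp wave}. Such waves are classical in homogeneous media (cf. \cite{GK}). In periodic media they were constructed by Lou \cite{Lou}.

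To ensure propagation to the right, we assume that
\begin{equation*}\label{F2}
\left\{
\begin{array}{l}
\mbox{\eqref{eq} has a very weak subsolution } \varphi_0(x-c_0t) \mbox{ with } c_0>0, \mbox{ where}\\
\varphi_0\in C(\R) \mbox{ is positive in a bounded interval } (-l_0,l_0) \mbox{ and zero elsewhere.}
\end{array}
\right.\tag{F2}
\end{equation*}
This follows from the pointwise condition of the same name in \cite{Lou}, see Subsection 2.2. The following statement therefore contains the main result, Theorem 1.1, of that paper.

\begin{thm}\label{thm:wave}
Under \eqref{F1} and \eqref{F2}, there are $T\in(0,1/c_0]$ and a solution $U\in C(\R^2)$ of \eqref{eq}, nondecreasing in $t$, such that
\begin{equation}\label{periodic}
U(x,t+T)=U(x-1,t),\qquad x,t\in\R,
\end{equation}
and the following properties hold.
\begin{enumerate}[{\rm (i)}]
\item For some $B\in C^1(\R)$, $U$ is positive in $Q:=\{(x,t)\mid x<B(t)\}$ and zero outside $Q$. It is of class $C^{2+\alpha,1+\alpha/2}$ in the open set $Q$ for every $\alpha\in(0,1)$.
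\item For every $t$, $U(x,t)-p_0(x)\to0$ as $x\to-\infty$, where $p_0$ is a positive $1$-periodic stationary solution of \eqref{eq}.
\item For some $\delta^*>0$,
$$
B'(t)=-\frac{m}{m-1}[U^{m-1}]_x(B(t)-0,t)\ge\delta^*,\qquad t\in\R.
$$
\end{enumerate}
\end{thm}

The same argument gives the convergence result \cite[Theorem 1.2]{Lou}, whose proof there is written for the maximal periodic stationary solution. Let $p\ge\varphi_0$ be either a positive $1$-periodic stationary solution or a constant not less than $\max\kappa$. A large constant is always admissible. Let $u$ solve \eqref{eq} with
\begin{equation}\label{data}
u_0(x)=p(x)\ \mbox{ for }x\le0,\qquad u_0(x)=0\ \mbox{ for }x>0,
\end{equation}
and let $b(t):=\sup\{x\mid u(x,t)>0\}$ be its free boundary.

\begin{thm}\label{thm:limit}
Under \eqref{F1} and \eqref{F2}, for every large integer $n$ there is a unique $t_n>1$ with $b(t_n)=n$. As $n\to\infty$,
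$$
u(x+n,t+t_n)\to U(x,t),\qquad b(t+t_n)-n\to B(t),
$$
where $U$ and $B$ have all the properties in Theorem \ref{thm:wave}. The first limit holds in $C_{loc}(\R^2)$ and in $C^{2+\alpha,1+\alpha/2}_{loc}(Q)$ for every $\alpha\in(0,1)$, the second in $C_{loc}(\R)$.
\end{thm}

The difficulty is to keep the instantaneous speed $b'(t)$ away from zero, which also prevents the limit from being trivial. In \cite{Lou}, Darcy's law and the regularity of free boundaries are taken as known. Four a priori estimates are then derived with the help of the intersection number theory of Lou and Zhou \cite{LZ}, which keeps track of contacts at free boundaries. The last and longest of them slides a family of small compactly supported solutions against $u$. Lou and Lu \cite{LL1} extended the construction to more general diffusions, again relying on \cite{LZ}.

We use neither that theory nor any quoted property of free boundaries. We show that the pressure $v=\frac{m}{m-1}u^{m-1}$ satisfies $v_{xx}\ge-2\gamma$ for all $t\ge1$. Comparison with a parabola then shows that
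$$
e^{\Lambda t}\,b'(t)\ \mbox{ is nondecreasing}
$$
for a fixed constant $\Lambda$. So a free boundary which has just crossed a period in bounded time cannot be slow, and the construction of the wave takes about a page.

Several ingredients are borrowed. Renormalizing a solution with step data goes back to \cite{KPP} and, in periodic media, to Ducrot, Giletti and Matano \cite{DGM}. The normalization at the free boundary and the monotonicity in $n$ are from \cite{Lou}. Without reaction, the bound for $v_{xx}$ is due to Aronson and B\'enilan \cite{AB}, and our passage from it to the free boundary follows the classical theory of Knerr \cite{Kn} and Caffarelli and Friedman \cite{CF}, see \cite[Chapter 15]{Vaz}. Adding the growth rate $F/u$ to $v_{xx}$ is an idea used by Perthame, Quir\'os and V\'azquez \cite{PQV}.

The work closest to our estimates is that of Lou and Lu \cite{LL2}. They prove semiconvexity and the above monotonicity for equations with reaction, on bounded time intervals, under a structural condition which makes the reaction term of the pressure equation $C^2$ up to $v=0$. This does not follow from \eqref{F1}: for $m=3$ and $F=u(1-u)$ that term is $2v(1-\sqrt{2v/3})$. What we add is a correction term which gives semiconvexity under \eqref{F1} alone and uniformly in time, and the observation that this one bound replaces the estimates near the free boundary in \cite{Lou}.

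Section 2 lists the standard facts we use and recalls an elementary crossing property. Section 3 contains the estimate, its consequences for the free boundary, and the proof of both theorems.

\section{Preliminaries}
Fix $M\ge\max\kappa$. By \eqref{F1}, $F(x,u)\le0$ for $u\ge M$, so all constants not less than $M$ are supersolutions.

\subsection{Basic Results}
A (very weak) {\it solution} with data $u_0$ is a bounded nonnegative function $u\in C(\R\times(0,\infty))$ such that
$$
\iint\big[u\phi_t+u^m\phi_{xx}+F(x,u)\phi\big]\,dx\,dt+\int u_0\,\phi(x,0)\,dx=0
$$
for all $\phi\in C_c^\infty(\R\times[0,\infty))$. For subsolutions (resp. supersolutions) one requires ``$\ge$'' (resp. ``$\le$'') when $\phi\ge0$. Besides the linear maximum principles, we use only the following standard facts.
\begin{enumerate}[(1).]
\item {\it Existence and comparison} (cf. \cite{ACP,Sacks,Vaz}). Every nonnegative $u_0\in L^\infty(\R)$ generates a unique solution. On the line or on a half line, a bounded subsolution and a bounded supersolution which are ordered on the parabolic boundary remain ordered.
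\item {\it Compactness} (cf. \cite{DiB,Sacks}). Uniformly bounded solutions are locally equicontinuous in $t>0$. Hence, by uniqueness, bounded $L^1_{loc}$ convergence of the data implies locally uniform convergence of the solutions in $t>0$.
\item {\it Regularity of positive solutions} (cf. \cite{LSU}). Where $u$ lies between two positive constants, it is classical and obeys the interior Schauder estimates. If $u_0$ is smooth with bounded derivatives and $\inf u_0>0$, then $1/u$, $u_x$, $u_{xx}$ are bounded on each strip $\R\times[0,\tau]$. Since $F\in C^2$, in this case $u_x$ and $u_t$ are of class $C^{2,1}$ for $t>0$.
\end{enumerate}

The {\it positive approximations} of a solution $u\le M$ are the solutions with data
\begin{equation}\label{approx}
\varepsilon+\eta_\varepsilon*\big(u_0\mathbf 1_{\{|x|>\varepsilon\}}\big),\qquad 0<\varepsilon<1,
\end{equation}
where $\eta_\varepsilon\ge0$ is a mollifier supported in $[-\varepsilon,\varepsilon]$. They are bounded by $M+1$, have the regularity in (3), and converge to $u$ by (2).

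\subsection{Pressure Equation and Condition \eqref{F2}}
The growth rate
$$
G(x,u):=\frac{F(x,u)}{u}=\int_0^1F_u(x,su)\,ds
$$
is of class $C^1$ up to $u=0$, and periodic in $x$. Set
$$
K:=(m-1)\sup|G|,\qquad A:=\sup|G_u|,\qquad N:=\frac{m}{m-1}(M+1)^{m-1},
$$
with the suprema taken over $\R\times[0,M+1]$. We write $v=\frac{m}{m-1}u^{m-1}$ for the pressure of $u$, and likewise $\tilde v,v_n,V$ for those of $\tilde u,u_n,U$. Where $u>0$ we have $(u^m)_x=uv_x=(m-1)vu_x$, and \eqref{eq} is equivalent to
\begin{equation}\label{pressure}
\cN v:=v_t-(m-1)vv_{xx}-v_x^2=(m-1)vG(x,u).
\end{equation}

Suppose that a continuous function $u\ge0$ is a classical subsolution in $\{u>0\}$, that this set is bounded by one or two smooth curves $x=r(t)$, and that the flux $(u^m)_x$ tends to zero at these curves. Then integration by parts produces no boundary terms, and $u$ is a very weak subsolution. The same holds for supersolutions. This applies whenever the pressure is the positive part of a smooth function, because the flux is $uv_x$. It also applies to the hypothesis of \cite{Lou}, which provides a classical subsolution $\varphi_0(x-c_0t)$ with $\varphi_0\in C^2([-l_0,l_0])$ positive inside and $\varphi_0(\pm l_0)=0$. Thus that hypothesis implies \eqref{F2}.

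\subsection{Solutions Which Cross Once}
The next lemma is the simplest case of Sturm's principle (cf. \cite{KPP,Ma}). Its conclusion is stable under limits, so free boundaries do not enter the proof.

\begin{lem}\label{lem:cross}
Let $u,\tilde u\le M$ be solutions with $u_0\ge\tilde u_0$ for $x<0$ and $u_0\le\tilde u_0$ for $x>0$. If $\tau>0$ and $u(x_2,\tau)>\tilde u(x_2,\tau)$, then $u(x,\tau)\ge\tilde u(x,\tau)$ for all $x<x_2$.
\end{lem}

\begin{proof}
Otherwise $z:=v-\tilde v$ satisfies $z(x_1,\tau)<0<z(x_2,\tau)$ for some $x_1<x_2$. These inequalities persist for positive approximations with small $\varepsilon$, and \eqref{approx} preserves the hypothesis. So we may assume that $z$ is a bounded classical solution of a linear, uniformly parabolic equation with bounded coefficients in $\R\times[0,\tau]$. By the maximum principle, every component of $\{z\ne0\}$ in this strip meets $t=0$. Hence an arc in $\{z<0\}$ joins $(x_1,\tau)$ to the positive $x$-axis, and an arc in $\{z>0\}$ joins $(x_2,\tau)$ to the negative $x$-axis. Two such arcs must intersect, which is impossible.
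\end{proof}

\section{Construction of the Sharp Wave}

\subsection{A Priori Estimate}
Only \eqref{F1} is needed in this subsection and the next.

\begin{lem}\label{lem:AB}
There is $\gamma=\gamma(m,F,M)>0$ such that every solution $u\le M$ satisfies, for $t\ge1$ and in the sense of distributions,
\begin{equation}\label{AB}
v_{xx}\ge-2\gamma,\qquad |v_x|\le L,\qquad v_t\ge-\Lambda v,
\end{equation}
where $L:=2\sqrt{\gamma N}$ and $\Lambda:=2m\gamma+K$.
\end{lem}

\begin{proof}
It suffices to treat the positive approximations. With $w:=v_{xx}+G(x,u)$ we have
$$
v_t=(m-1)vw+v_x^2,\qquad u_t=uw+u_xv_x .
$$
The first identity and (3) show that $w\in C^{2,1}$. Put
$$
\cP:=\partial_t-(m-1)v\,\partial_{xx}-2mv_x\,\partial_x .
$$
Inserting the two identities in $w_t=(v_t)_{xx}+G_uu_t$, and using $v_{xxx}=w_x-G_x-G_uu_x$, we find
\begin{equation}\label{Pw}
\cP w=2v_{xx}^2+(m-1)v_{xx}w+uG_uw-G_uu_xv_x-2G_xv_x .
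\end{equation}
The last two terms are not controlled by $w$. To absorb them, note that $u_t=(m-1)(vu_x)_x+uG$ and \eqref{pressure} give
$$
\cP u=uG-(m+1)u_xv_x,\qquad \cP v=(m-1)vG-(2m-1)v_x^2 .
$$
Therefore the corrected quantity $Z:=w-Au-v$ satisfies
\begin{align*}
\cP Z={}&\big[2v_{xx}^2+(m-1)v_{xx}w+uG_uw-AuG-(m-1)vG\big]\\
&+\big[(m+1)A-G_u\big]u_xv_x+\big[(2m-1)v_x^2-2G_xv_x\big].
\end{align*}
Both $v_{xx}$ and $w$ differ from $Z$ by bounded functions, so the first term is $(m+1)Z^2+O(|Z|+1)$. The second is nonnegative because $u_xv_x\ge0$. The third is at least $-G_x^2$. Hence
$$
\cP Z\ge Z^2-C^2\qquad\mbox{for some } C=C(m,F,M)>0 .
$$
The function $\zeta(t):=-C-1/t$ satisfies $\zeta'\le\zeta^2-C^2$ and tends to $-\infty$ as $t\to0$, while $Z$ is bounded on each strip $\R\times[0,\tau]$. The maximum principle gives $Z\ge\zeta$, and the first inequality in \eqref{AB} follows.

Consequently $N\ge v(x+h,t)\ge hv_x(x,t)-\gamma h^2$ for all $h$, and $h=v_x/(2\gamma)$ gives the second inequality. The third follows from the first and \eqref{pressure}.
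\end{proof}

\subsection{Motion of the Free Boundary}
Let $u\le M$ be a solution whose data vanish on a half line $(x_0,\infty)$, and suppose that $u(\cdot,1)\not\equiv0$. For $t\ge1$ set
$$
b(t):=\sup\{x\mid u(x,t)>0\},\qquad \omega(t):=-v_x(b(t)-0,t).
$$

\begin{lem}\label{lem:front}
The function $b$ is finite and Lipschitz on $[1,\infty)$, with right derivative $\omega(t)\in[0,L]$, and $e^{\Lambda t}\omega(t)$ is nondecreasing. In particular,
\begin{equation}\label{speed}
\omega(t)\ge\frac{\Lambda\,[b(t)-b(s)]}{e^{\Lambda(t-s)}-1},\qquad 1\le s<t .
\end{equation}
On the set $\{t>1\mid b(t)>b(1)\}$, $b$ is of class $C^1$ and $b'=\omega>0$.
\end{lem}

\begin{proof}
\underline{\it Step 1. Two barriers}. For $\xi\in\R$, $a>0$ and $t\ge s$ define
\begin{align*}
\bar r(t)&:=\xi+a\int_0^{t-s}e^{K\tau}d\tau,& \bar v&:=\bar r'(t)\,(\bar r(t)-x)_+,\\
\underline r(t)&:=\xi+a\int_0^{t-s}e^{-\Lambda\tau}d\tau,& \underline v&:=\big(\underline r'(t)\,y-\gamma y^2\big)_+,\quad y:=\underline r(t)-x .
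\end{align*}
On their positivity sets,
$$
\cN\bar v=K\bar v,\qquad \cN\underline v=-K\underline v-\gamma(\Lambda+2\gamma)y^2 .
$$
Since $(m-1)G\le K$ for all $u\ge0$, $\bar v$ is the pressure of a supersolution. If $a\le L$, then $\underline v\le a^2/(4\gamma)\le N$, so $\underline v$ is the pressure of a subsolution.

\medskip\noindent
\underline{\it Step 2. Darcy's law}. Comparison with $\bar v$ on $[x_0,\infty)$, with $s=0$, $\xi=x_0+1$ and $a=N$, gives $b(t)<\infty$. By $v_t\ge-\Lambda v$, $b$ is nondecreasing. It is lower semicontinuous because $u$ is continuous, and so it is left continuous.

Fix $s\ge1$. As $v(x,s)+\gamma x^2$ is convex, $\omega(s)$ exists, lies in $[0,L]$, and
\begin{equation}\label{parabola}
v(b(s)-y,s)\ge\omega(s)y-\gamma y^2,\qquad y\ge0 .
\end{equation}
Comparison with $\underline v$, with $\xi=b(s)$ and $a=\omega(s)$, gives
\begin{equation}\label{tangent}
b(t)\ge b(s)+\omega(s)\int_0^{t-s}e^{-\Lambda\tau}d\tau,\qquad t\ge s .
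\end{equation}
(If $\omega(s)=0$, this is just the monotonicity of $b$.)

Now take $\xi=b(s)$ and any $a>\omega(s)$. For small $h>0$ we have $v(\cdot,s)\le\bar v(\cdot,s)$ on $[\xi-h,\infty)$, with strict inequality at $\xi-h$. The strict inequality lasts for a short time, and during that time $b(t)\le\bar r(t)$ by comparison. Letting $a\searrow\omega(s)$ and using \eqref{tangent}, we obtain $b'_+(s)=\omega(s)$. Thus $b$ is continuous with right derivative in $[0,L]$, and hence Lipschitz.

\medskip\noindent
\underline{\it Step 3. Convexity}. Write $b(t)=\beta(\sigma)$ with $\sigma=-e^{-\Lambda t}/\Lambda$, so that $\beta'_+(\sigma)=e^{\Lambda t}\omega(t)$. Then \eqref{tangent} says that, for each fixed $\sigma_1$,
$$
q(\sigma):=\frac{\beta(\sigma_1)-\beta(\sigma)}{\sigma_1-\sigma}\ge\beta'_+(\sigma),\qquad \sigma<\sigma_1 .
$$
The continuous function $q$ has right derivative $(q-\beta'_+)/(\sigma_1-\sigma)\ge0$, so it is nondecreasing. This means that $\beta$ is convex. Hence $e^{\Lambda t}\omega(t)$ is nondecreasing and right continuous, and $b'_-(t)=\omega(t-0)$. Integrating $\omega(\tau)\le e^{\Lambda(t-\tau)}\omega(t)$ over $\tau\in[s,t]$ gives \eqref{speed}.

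\medskip\noindent
\underline{\it Step 4. Absence of corners}. Let $b(t_0)>b(1)$. Then $c:=\omega(t_0-0)>0$ by \eqref{speed}, and it remains to show that $\omega(t_0)=c$. For small $\rho>0$, the functions
$$
v^\rho(x,t):=\rho^{-1}v(b(t_0)+\rho x,\,t_0+\rho t)
$$
solve \eqref{pressure} with $\rho G$ in place of $G$. For $t\le0$ their free boundaries converge to the line $x=ct$ as $\rho\to0$. By \eqref{parabola} and $|v_x|\le L$, they eventually lie between two positive constants on each compact subset of $D:=\{x<ct,\ t\le0\}$. By interior estimates, a subsequence converges in $C^{2,1}_{loc}(D)$ to a smooth solution $W$ of $\cN W=0$ with
$$
W_{xx}\ge0,\qquad c(ct-x)\le W\le L(ct-x),\qquad W(x,0)=-\omega(t_0)x .
$$
Formula \eqref{Pw}, with $v=W$ and $G=0$, shows that $\cP W_{xx}\ge0$. Since $W_{xx}=0$ at $t=0$, the strong maximum principle gives $W_{xx}\equiv0$ in $D$. Thus $W=a(t)(ct-x)$ with $a(t)>0$, and $\cN W=0$ reads
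$$
a'(t)(ct-x)+a(t)\,[c-a(t)]=0\qquad\mbox{for all }x<ct .
$$
Hence $a\equiv c$, and $\omega(t_0)=a(0)=c$.
\end{proof}

\subsection{Renormalization, Proof of Theorems \ref{thm:wave} and \ref{thm:limit}}
Let $u$ be the solution with data \eqref{data}, and take $M:=\max\{\max p,\max\kappa\}$. Fix an integer $l\ge l_0$. Since $p$ is a periodic supersolution and $p\ge\varphi_0$, comparison gives
\begin{equation}\label{spread}
\varphi_0(x+l-c_0t)\le u(x,t)\le p(x),\qquad\mbox{and so}\quad b(t)\ge c_0t-l .
\end{equation}
By Lemma \ref{lem:front}, for each integer $n>b(1)$ there is a unique $t_n>1$ with $b(t_n)=n$, and $t_n\to\infty$. For such $n$ set
$$
u_n(x,t):=u(x+n,t+t_n),\qquad b_n(t):=b(t+t_n)-n,\qquad s_n:=t_{n+1}-t_n .
$$

\medskip\noindent
\underline{\it Step 1. Ordering of the profiles}. We claim that, for $1\le\tau\le\tau'$ and $k\in\Z$,
\begin{equation}\label{order}
b(\tau)>b(\tau')-k\quad\Longrightarrow\quad u(\cdot,\tau)\ge u(\cdot+k,\tau') .
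\end{equation}
Indeed, the solution $\tilde u(x,t):=u(x+k,t+\tau'-\tau)$ lies between $0$ and $p$. In view of \eqref{data}, Lemma \ref{lem:cross} applies to $u$ and $\tilde u$. Choose $x_2>b(\tau')-k$ with $u(x_2,\tau)>0$. Then $\tilde u(\cdot,\tau)=0$ on $[x_2,\infty)$, and the lemma gives $u(\cdot,\tau)\ge\tilde u(\cdot,\tau)$ on $(-\infty,x_2)$.

\medskip\noindent
\underline{\it Step 2. Convergence}. Use \eqref{order} with $\tau'=t_{n+1}$, $k=1$, and let $\tau\searrow t_n$. This gives $u_n(\cdot,0)\ge u_{n+1}(\cdot,0)$. By comparison,
$$
u_n\ge u_{n+1}\ge0,\qquad b_n\ge b_{n+1}\ge0\qquad\mbox{for }t\ge0 .
$$
In particular $b_n(s_{n+1})\ge b_{n+1}(s_{n+1})=1=b_n(s_n)$, so $s_n\le s_{n+1}$. Since $t_n\le(n+l)/c_0$ by \eqref{spread}, we conclude that $s_n\nearrow T$ for some $T\in(0,1/c_0]$.

The sequences $u_n$ and $b_n$ are monotone and locally equicontinuous for $t\ge0$, so they converge locally uniformly there. The identities
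$$
u_{n+1}(x,t)=u_n(x+1,t+s_n),\qquad b_{n+1}(t)=b_n(t+s_n)-1
$$
extend the convergence to $t>-T$, then to $t>-2T$, and so on. The limit $U\le p$ is a continuous solution in $\R^2$ and satisfies \eqref{periodic}. The limit $B$ satisfies $B(t+T)=B(t)+1$.

\medskip\noindent
\underline{\it Step 3. The free boundary of the limit}. For $t\in[t_{n+1},t_{n+2}]$ we have $b(t)-b(t_n)\ge1$ and $t-t_n\le2T$. So \eqref{speed} gives
$$
b'(t)=\omega(t)\ge\delta:=\frac{\Lambda}{e^{2\Lambda T}-1}\qquad\mbox{for all large }t .
$$
Hence $B$ is strictly increasing. Passing to the limit in \eqref{parabola}, we obtain
\begin{equation}\label{nondeg}
V(B(t)-y,t)\ge\delta y-\gamma y^2,\qquad V(B(t)+y,t)=0,\qquad y\ge0,\ t\in\R .
\end{equation}
Thus $B(t)=\sup\{x\mid U(x,t)>0\}$. Now apply Lemma \ref{lem:front} to $U$, starting from an arbitrary initial time. It gives $B\in C^1(\R)$ and, by \eqref{speed} with $s=t-T$,
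$$
B'(t)=-V_x(B(t)-0,t)\ge\delta^*:=\frac{\Lambda}{e^{\Lambda T}-1}.
$$
This is (iii).

\medskip\noindent
\underline{\it Step 4. Monotonicity in time and the state behind the wave}. Let $t\in\R$ and $h>0$. Since $B(t+h)>B(t)$, for large $n$ we have $b_n(t+h)>b_{2n}(t)$, and also $t_n+h\le t_{2n}$. Then \eqref{order}, with $\tau=t_n+t+h$, $\tau'=t_{2n}+t$ and $k=n$, gives $u_n(\cdot,t+h)\ge u_{2n}(\cdot,t)$. Hence $U$ is nondecreasing in $t$.

If $x<B(t)$, there is $s\le t$ with $0<B(s)-x<\delta/\gamma$, and so $U(x,t)\ge U(x,s)>0$ by \eqref{nondeg}. On each compact subset of $Q$ the $u_n$ therefore have a positive lower bound for large $n$. The interior estimates, which hold for every exponent in $(0,1)$, give $u_n\to U$ in $C^{2+\alpha,1+\alpha/2}_{loc}(Q)$. This proves (i).

Finally, as $t\to\infty$, $U(x,t)$ increases to a function $p_0(x)$ with $0<p_0\le p$. By (2) and (3) of Subsection 2.1, the convergence is locally uniform and $p_0$ is a classical stationary solution. It is $1$-periodic by \eqref{periodic}. For fixed $t$ and integers $k\to\infty$,
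$$
U(x-k,t)-p_0(x-k)=U(x,t+kT)-p_0(x)\to0\qquad\mbox{uniformly for }x\in[0,1].
$$
This is (ii), and both theorems are proved. \hfill\qed

\begin{remark}\rm
Condition \eqref{F2} was needed only to ensure that $\limsup_{t\to\infty}b(t)/t>0$. This weaker condition is also necessary for the existence of a wave $U\le p$ satisfying \eqref{periodic} and (i) for some $T>0$. Indeed, after a time shift $U(\cdot,0)\le u_0$, and then $b(t)\ge B(t)=t/T+O(1)$.
\end{remark}

\end{document}
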